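\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\logit}{logit}

\title{Interference and Sharp Sensitivity Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under interference, a causal effect in a cluster of $n$ people involves up to $2^n$ potential outcomes, all of which may be confounded by the same unmeasured variable. The formulas of VanderWeele, Tchetgen Tchetgen and Halloran (2014) correct for this confounding once it has been specified. We determine the exact range of direct, indirect, total and overall effects when one specifies only a factor $\Lambda$ by which confounding can change any one person's odds of treatment. The cluster size and the form of interference are arbitrary. The range has a closed form when the confounder acts additively on the log odds, and also when the restriction is placed directly on the potential outcomes. For a general confounder it is given by a finite concave program, and we show that adding up the sharp bounds for separate potential outcomes is not sharp. When the observed treatments are independent given covariates, we also give an explicit bound for a general confounder. It is valid for every $n$ and, under a regularity condition on the observed outcomes, sharp as $n\to\infty$ with $\Lambda$ fixed. In one example it narrows the limiting interval for the direct effect from $\pm0.78$ to $\pm0.34$.
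\end{abstract}

\section{Introduction}

Cornfield et al.\ (1959) asked how strongly an unmeasured factor would have to be related to smoking in order to account for its association with lung cancer. For a single binary treatment, questions of this kind now have exact answers. If an unmeasured confounder can change the odds of treatment by at most a factor $\Lambda$ (Tan, 2006), the set of average effects compatible with the data is known (Dorn and Guo, 2023; Dorn, Guo and Kallus, 2021).

Interference makes the question harder. A person's outcome may then be confounded through the treatment of anyone in the cluster. Moreover, the usual effects average over many treatment vectors (Hudgens and Halloran, 2008), and a confounder that is least favorable for one vector need not be least favorable for another.

VanderWeele, Tchetgen Tchetgen and Halloran (2014), henceforth VTH, gave two sensitivity analyses for this setting. Their first approach expresses the bias through the regression of the outcome on the unmeasured confounders and the distribution of those confounders at each exposure level. Their second, following Robins, Rotnitzky and Scharfstein (2000), identifies the effects from selection bias functions. In both, the analyst supplies unidentified functions, or a parametric form for them, and obtains one corrected value. Here we find all the values that can arise under a bound on the strength of confounding.

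Section 1.1 describes the setting and earlier work, and Section 2 states the estimands and assumptions. The new results are in Section 3. Section 4 discusses their limits. All proofs are in the Appendix.

\subsection{Motivating Examples and Earlier Work}

\subsubsection{Interference in schools and vaccination programs}

Hong and Raudenbush (2006) studied kindergarten retention, allowing a child's reading score to depend on the retention of schoolmates. In an observational vaccine study, a person's risk likewise depends on which neighbors chose vaccination. In either case an investigator may be willing to say that unmeasured factors at most double or halve any one person's odds of treatment. It is much harder to judge how those factors change the probability of an entire treatment vector. We therefore use a parameter defined for one person at a time.

\subsubsection{Bounds for treatments with many levels}

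Frauen, Melnychuk and Feuerriegel (2023) derived sharp bounds for general treatments under restrictions on the probability of each treatment level. Tan (2023) obtained sharp bounds for treatments given in sequence, with restrictions on each potential outcome given the past. The members of a cluster have no such order.

The closest work is that of Dalal and Tchetgen Tchetgen (2025), who allowed a separate parameter for each pair of exposure levels. Our general model is the discrete case of their marginal model in which the parameter is $\Lambda^d$ for treatment vectors that differ in $d$ places. Their bounds optimize over each pair of levels separately. We show that this is conservative here, even for one potential outcome, and that a further loss occurs when bounds for several potential outcomes are added.

\subsubsection{Other approaches}

Ortyashov and Ghassami (2025) decomposed the bias that results from ignoring interference when confounding is also present. Schr\"oder et al.\ (2026) bounded effects under a misspecified exposure mapping. Zhang, Shi and Huang (2026) placed a sensitivity parameter on the joint propensity of own and neighborhood exposure.

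Several of our tools come from differential privacy. Assumption 2 below says that the confounder, viewed as a random function of the treatment vector, is $(\log\Lambda)$-differentially private (Dwork et al., 2006). We credit the borrowed ideas where they are used.

\section{Formalization}

\subsection{Notation}

Interference may occur within clusters but not between them. We fix the cluster size $n$ and the measured covariates of all members, and condition on them throughout. Bounds for marginal effects follow by averaging over covariates.

Let $Z\in\{0,1\}^n$ be the treatment vector and $Z_{(j)}$ the treatments of everyone except person $j$. Let $Y(z)$ be the vector of potential outcomes under $z$, and let $Y=Y(Z)$. The data identify $p(z)=\Pr(Z=z)$, assumed positive, and the law $F_z$ of $Y$ given $Z=z$. Write $|z|=\sum_jz_j$, and let $d(z,w)$ be the number of places in which $z$ and $w$ differ. They are \emph{neighbors} if $d(z,w)=1$.

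\subsection{Direct, Indirect, Total and Overall Effects}

For bounded functions $\phi_z$ and a distribution $\tau$ on $\{0,1\}^n$, consider
\begin{equation}\label{estimand}
\theta=\sum_z\theta_z,\qquad
\theta_z=\sum_w\tau(w)\,E[\phi_z\{Y(z)\}\mid Z=w].
\end{equation}
When $\tau=p$, $\theta_z=E[\phi_z\{Y(z)\}]$. Let $P_\alpha(z)=\alpha^{|z|}(1-\alpha)^{n-|z|}$ be the policy that treats people independently with probability $\alpha$. The average outcome under this policy, with one's own treatment set to $a$, corresponds to
\[
\phi_z(y)=P_\alpha(z)\,\frac1n\sum_j\frac{y_j\,1(z_j=a)}{\alpha^a(1-\alpha)^{1-a}} .
\]
Direct, indirect and total effects are differences of two such averages. Overall effects use $\phi_z(y)=P_\alpha(z)\sum_jy_j/n$ in the same way. Thus all four have the form \eqref{estimand}, as do their analogues for other policies. The effects on the treated in the second approach of VTH arise when $\tau$ is $p$ conditioned on the relevant treatments.

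\subsection{Sensitivity Models}

Fix $\Lambda>1$ and let $\eps=\log\Lambda$. The variable $U$ collects the unmeasured confounders of the whole cluster and may have any dimension.

\begin{assumption}
For each $z$, $Y(z)$ is independent of $Z$ given $U$.
\end{assumption}

\begin{assumption}
For each $j$, the odds of $Z_j=1$ given $(Z_{(j)},U)$ are within a factor $\Lambda$ of the odds given $Z_{(j)}$.
\end{assumption}

Assumptions 1 and 2 form the \emph{general model}. Let $Q_z$ be the law of $U$ given $Z=z$, and write $Q_\tau=\sum_w\tau(w)Q_w$, so that $Q_p$ is the law of $U$. By Bayes' rule, Assumption 2 says that $Q_z\le\Lambda Q_w$ for all neighbors $z,w$.

\begin{assumption}
For a given positive distribution $\kappa$ on $\{0,1\}^n$,
\[
\Pr(Z=z\mid U)\propto\kappa(z)\exp\Bigl\{\sum_j\gamma_j(U)z_j\Bigr\},
\qquad|\gamma_j(U)|\le\eps .
\]
\end{assumption}

Assumptions 1 and 3 form the \emph{additive model}. With $\kappa=p$, it is the part of the general model in which the shift in a person's log odds does not depend on the treatments of others. With $\kappa$ a product distribution, people select treatment independently given $U$, as in Rosenbaum (2002).

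\begin{assumption}
For each $z$, Assumption 2 holds with $Y(z)$ in place of $U$.
\end{assumption}

This is the \emph{selection model}. Like the second approach of VTH, it mentions no confounder. It contains the general model, as is seen by integrating $\Pr\{Y(z)\in\cdot\mid U\}$ against $Q_w\le\Lambda Q_{w'}$.

The \emph{identified set} of a quantity is the set of its values over all joint laws that satisfy a model and reproduce $p$ and every $F_z$. We write $\theta^+$ for the sharp upper bound on $\theta$. Lower bounds follow by changing the sign of $\phi_z$. In the laws that we construct for the general and additive models, the potential outcomes are jointly independent of $Z$ given $U$. The results are therefore the same under that stronger form of Assumption 1.

\subsection{Form of the Bounds}

Let $X_z$ have the law of $\phi_z(Y)$ given $Z=z$. For a nondecreasing function $D$ from $[0,1]$ onto $[0,1]$ and a bounded variable $X\ge x_0$, put
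\[
\cI(D,X)=x_0+\int_{x_0}^\infty D\{\Pr(X>x)\}\,dx,\qquad
\cJ(D,X)=[-\cI(D,-X),\ \cI(D,X)].
\]
The choice of $x_0$ does not matter. If $X$ is binary with mean $t$, then $\cJ(D,X)=[1-D(1-t),\,D(t)]$.

When the confounder takes finitely many values $s$, define
\begin{equation}\label{np}
D_z(t)=\max\Bigl\{\sum_sQ_\tau(s)x_s:\ 0\le x_s\le1,\ \sum_sQ_z(s)x_s=t\Bigr\}.
\end{equation}
By the Neyman--Pearson lemma, $D_z$ is piecewise linear. Its pieces have lengths $Q_z(s)$ and slopes $Q_\tau(s)/Q_z(s)$, taken in decreasing order of slope.

\section{Interference and Sharp Sensitivity Analysis}

\subsection{Overview}

Sections 3.2 and 3.3 give sharp counterparts of the two approaches of VTH. In both, the identified set of $(\theta_z)_z$ is a product of intervals, so the sharp bounds on $\theta$ are sums of endpoints. Section 3.4 shows that this fails in the general model and gives the exact answer there. Section 3.5 solves the general model explicitly for large clusters, and Section 3.6 compares the results.

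\subsection{Sharp Bounds Under Unmeasured Confounding: Approach 1}

For $s,z\in\{0,1\}^n$, define
\begin{equation}\label{omega}
R(s,z)=\frac{\Lambda^{n-d(s,z)}}{(\Lambda+1)^n},\qquad
\omega(s)=\sum_z\frac{(-1)^{d(s,z)}\Lambda^{n-d(s,z)}}{(\Lambda-1)^n}\,\frac{p(z)}{\kappa(z)} .
\end{equation}

\begin{theorem}\label{add}
The additive model is compatible with the observed data if and only if $\omega(s)\ge0$ for all $s$. In that case let
\begin{equation}\label{Qadd}
Q_z(s)=\kappa(z)\,\omega(s)\,R(s,z)/p(z),
\end{equation}
and define $D_z$ by \eqref{np}. The identified set of $(\theta_z)_z$ is $\prod_z\cJ(D_z,X_z)$. In particular, $\theta^+=\sum_z\cI(D_z,X_z)$.
\end{theorem}

Thus a confounder $S$ with one binary entry per person is least favorable for all effects, and the data determine its joint law with $Z$. If $\kappa=p$, then $\omega\equiv1$. The model is then always compatible, and $S$ is obtained by reversing each entry of $Z$ independently with probability $1/(1+\Lambda)$. The geometry behind this case was used by Kairouz, Oh and Viswanath (2014) to prove that randomized response is optimal in private multi-party computation. If $\kappa$ is known only to lie in some class, the identified set is the union of these sets over the class.

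The same argument gives the exact range of the bias factor in equation (11) of VTH. Fix a person $j$ and an exposure $A=(Z_j,g(Z_{(j)}))$ that indexes that person's potential outcomes. For two distinct levels $a,a'$, the bias factor is
\[
B=\{E(Y_j\mid A=a)-E(Y_j\mid A=a')\}-E\{Y_j(a)-Y_j(a')\}.
\]
Let $Q_a$ be the law of $S$ given $A=a$ under \eqref{Qadd}.

\begin{corollary}\label{bias}
Suppose that Assumption 3 holds. At each of the two levels, suppose that $E\{Y_j(a)\mid A=a,U\}=E\{Y_j(a)\mid U\}$ and that this function of $U$ takes values in an interval of length $\Delta$. Then
\[
|B|\le\frac\Delta2\sum_s\bigl\{|Q_a(s)-Q_p(s)|+|Q_{a'}(s)-Q_p(s)|\bigr\}.
\]
For a real-valued outcome, every $B$ in this range is compatible with $p$ and the observed conditional means.
\end{corollary}

Given $\kappa$, the two numbers $\Lambda$ and $\Delta$ replace the regressions and distributions required by that equation. The linearity behind equation (12) of VTH is not needed.

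\subsection{Sharp Bounds Under Unmeasured Confounding: Approach 2}

Let $\Psi$ be the distribution function with density
\[
\psi(x)=\frac{\Lambda-1}{\Lambda+1}\,\Lambda^{-|k|}
\quad\text{for }k-\tfrac12\le x<k+\tfrac12,\quad k\in\mathbb Z,
\]
and let $H_k(t)=\Psi\{\Psi^{-1}(t)+k\}$. As shown in the Appendix, $H_k$ is the $k$-fold iterate of $H_1(t)=\min\{\Lambda t,\,1-(1-t)/\Lambda\}$.

\begin{theorem}\label{sel}
In the selection model, the identified set of $(\theta_z)_z$ is $\prod_z\cJ(\overline D_z,X_z)$, where
\[
\overline D_z(t)=\sum_w\tau(w)\,H_{d(z,w)}(t).
\]
\end{theorem}

Taking $\tau$ to be a point mass gives the exact range of $E\{Y_j(z)\mid Z=w\}$, and hence of the selection bias function $\delta^d$ of VTH. The law $\Psi$ is the Tulap distribution of Awan and Slavkovi\'c (2018). The iteration of $H_1$ and its realization by additive noise are the group privacy arguments of Dong, Roth and Su (2022) and Awan and Vadhan (2023).

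The pairwise bound of Dalal and Tchetgen Tchetgen (2025), applied here, replaces $H_d(t)$ by $\min\{\Lambda^dt,\,1-(1-t)/\Lambda^d\}$. This is never smaller than $H_d(t)$, and it can be larger because it ignores the treatment vectors between $z$ and $w$. For $\Lambda=2$, $d=2$ and $t=1/5$ it equals $4/5$, whereas $H_2(t)=7/10$.

\subsection{Sharp Bounds for a General Confounder}

The selection model allows each potential outcome to be confounded in its own way. In the general model, one variable satisfying Assumption 2 must account for all of them.

Let $\cH$ be the finite set of integer functions $h$ on $\{0,1\}^n$ with $h(0)=0$ and $|h(z)-h(w)|=1$ for all neighbors. Define the polytope
\[
\Omega=\Bigl\{\omega\in[0,\infty)^{\cH}:\ \sum_h\omega(h)\Lambda^{h(z)}=1\text{ for all }z\Bigr\}.
\]
For $\omega\in\Omega$, let $D_z^\omega$ be given by \eqref{np} with $Q_z(h)=\omega(h)\Lambda^{h(z)}$.

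\begin{theorem}\label{gen}
In the general model the following hold.
\begin{enumerate}
\item[(a)] The identified set of $(\theta_z)_z$ is $\bigcup_{\omega\in\Omega}\prod_z\cJ(D_z^\omega,X_z)$. That of $\theta$ is a closed interval, with
\[
\theta^+=\max_{\omega\in\Omega}\sum_z\cI(D_z^\omega,X_z).
\]
The objective is concave. For outcomes with finitely many values this is a linear program.
\item[(b)] Each single $\theta_z$ has identified set $\cJ(\overline D_z,X_z)$.
\item[(c)] Let $\tau$ be positive and $z\ne z'$. The sharp upper bound on $\theta_z+\theta_{z'}$ equals the sum of the two sharp upper bounds, for all laws of $X_z$ and $X_{z'}$, if and only if $d(z,z')=n$.
\end{enumerate}
\end{theorem}

When $n=1$, the condition in (c) always holds, in agreement with Dorn, Guo and Kallus (2021). For larger $n$ it holds for the comparison of treating everyone with treating no one. It fails for every direct or spillover contrast, since these hold some treatment fixed. Part (c) is related to the absence of universally optimal private mechanisms (Brenner and Nissim, 2014).

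\subsection{Sharp Bounds in Large Clusters}

The set $\cH$ grows very quickly with $n$, so we now seek an explicit solution for large clusters. Let $\tau=p$. Suppose that the observed treatments are independent given the measured covariates, with arbitrary propensity scores $p_1,\dots,p_n$. They need not be independent given $U$. Consider
\begin{equation}\label{policy}
\theta=\sum_{k=1}^m\sum_zP_{\alpha_k}(z)\,E[\chi_{k,z}\{Y(z)\}],
\end{equation}
where $\alpha_1,\dots,\alpha_m$ are distinct and the functions $\chi_{k,z}$ are uniformly bounded. The direct effect has $m=1$ and
\[
\chi_{1,z}(y)=\frac1n\sum_j\frac{y_j(z_j-\alpha_1)}{\alpha_1(1-\alpha_1)}.
\]
Indirect, total and overall effects have $m=2$.

The observed outcomes enter the bound through
\[
c_{k,z}(\beta)=\frac1n\log E\bigl[e^{n\beta\chi_{k,z}(Y)}\mid Z=z\bigr],\qquad
\rho_{k,n}(K)=\inf_{\beta>0}\frac{K+\sum_zP_{\alpha_k}(z)c_{k,z}(\beta)}{\beta}.
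\]
Let $\kl(b,p)=b\log(b/p)+(1-b)\log\{(1-b)/(1-p)\}$. Call $\mu=(\mu_1,\dots,\mu_n)$ \emph{admissible} if each $\mu_j$ is a distribution with mean $p_j$ on the interval $\{b:|\logit b-\logit p_j|\le\eps\}$. Define
\begin{equation}\label{K}
K_\mu(\alpha)=\frac1n\sum_j\int\bigl\{\eps|b-\alpha|-\kl(b,p_j)\bigr\}\,d\mu_j(b),\qquad
\theta^*=\sup_{\mu\text{ admissible}}\ \sum_k\rho_{k,n}\{K_\mu(\alpha_k)\}.
\end{equation}

For sharpness we use a condition on the observed data as $n\to\infty$, with $\Lambda$, the $\alpha_k$ and the bound on $\chi_{k,z}$ fixed.

\begin{assumption}
For each $k$ there are a differentiable function $C_k$ on $\mathbb R$ and sets $\cT_{k,n}$ with $P_{\alpha_k}(\cT_{k,n})\to1$, such that $c_{k,z}(\beta)\to C_k(\beta)$ for every $\beta$ along every sequence $z\in\cT_{k,n}$.
\end{assumption}

For the four effects above, this holds if the outcomes are bounded and independent given $Z$, with laws that depend only on own treatment and, continuously, on the proportion treated. Write $\rho_k(K)=\inf_{\beta>0}\{K+C_k(\beta)\}/\beta$.

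\begin{theorem}\label{large}
In the general model with independent observed treatments, $\theta^+\le\theta^*$ for every $n$. Under Assumption 5, $\theta^*-\theta^+\to0$.
\end{theorem}

The upper bound uses the sequential coupling of Marton (1986). The confounder that attains it in the limit has two parts. It first assigns each person a latent propensity drawn from $\mu_j$. It then records noisy counts of the treated among people with similar latent propensities. The noise is skewed so that the two parts together still satisfy Assumption 2.

\subsection{A Comparison of the Three Models}

With a common propensity score, the three models can be compared through the argument of $\rho_k$.

\begin{corollary}\label{three}
Let $p_j=\pi$ for all $j$ and $n$, and let Assumption 5 hold. Put $q=\Lambda/(1+\Lambda)$ and $\tilde\pi=\pi q+(1-\pi)(1-q)$. Then $\theta^+$ converges to
\[
\begin{array}{ll}
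\sum_k\rho_k\{\alpha_k\kl(\tilde\pi,q)+(1-\alpha_k)\kl(\tilde\pi,1-q)\}
&\text{in the additive model with }\kappa=p,\\[4pt]
\max_\mu\sum_k\rho_k\bigl[\int\{\eps|b-\alpha_k|-\kl(b,\pi)\}\,d\mu(b)\bigr]
&\text{in the general model},\\[4pt]
\sum_k\rho_k[\eps\{\alpha_k(1-\pi)+(1-\alpha_k)\pi\}]
&\text{in the selection model}.
\end{array}
\]
The maximum is over distributions with mean $\pi$ on $\{b:|\logit b-\logit\pi|\le\eps\}$, and $m+2$ support points suffice.
\end{corollary}

Suppose first that the odds of every $\alpha_k$ differ from those of $\pi$ by a factor of at least $\Lambda$. Then $\int|b-\alpha_k|\,d\mu=|\pi-\alpha_k|$, so the point mass at $\pi$ is optimal. The limit in the general model is simply $\sum_k\rho_k(\eps|\alpha_k-\pi|)$.

Next consider the direct effect with $\pi=\alpha_1=1/2$. The integrand in the general model is largest at $b=q$ and $b=1-q$, where it equals $\log\cosh(\eps/2)$. The additive model gives the same value, and the selection model gives $\eps/2$. Let the observed outcomes be independent and binary, with risk $1/2$ regardless of treatment. Then $C_1(\beta)=\log\cosh\beta$, and for $K\le\log2$, $\rho_1(K)$ is the nonnegative root $x$ of $\kl\{(1+x)/2,\,1/2\}=K$. Table 1 shows the result for $\Lambda=2$.

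\begin{table}[h]
\centering
\caption{Bounds on the direct effect when $\Lambda=2$ and the observed effect is zero}
\medskip
\begin{tabular}{lc}
\hline
Analysis&Interval\\ \hline
No interference ($n=1$), sharp&$\pm0.25$\\
General model, $n\to\infty$, sharp&$\pm0.34$\\
Sum of the sharp bounds on the separate $\theta_z$, $n\to\infty$&$\pm0.78$\\ \hline
\end{tabular}
\end{table}

By Theorem \ref{gen}(b), no method that bounds each $\theta_z$ separately can improve on the last row. As $\Lambda\to1$, the half-widths in the last two rows are asymptotic to $\eps/2$ and $\sqrt\eps$, so their ratio is unbounded. The first two rows show that, in this example, allowing arbitrary interference in very large clusters widens the sharp interval only moderately.

\section{Discussion}

We have found the identified sets of direct, indirect, total and overall effects under three bounds on individual odds of treatment. The three models give the same bounds when $n=1$ and $\kappa=p$. Under interference they do not, and requiring one confounder to account for all the potential outcomes can be very informative.

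Several limits remain. The bounds concern the population distribution, and we have not studied their estimation, which in large clusters will require models for $F_z$. Theorems 1--4 leave the form of interference unrestricted. If an exposure mapping is assumed, the bounds remain valid but may no longer be sharp. Finally, Theorem \ref{large} requires independent observed treatments and is proved sharp only in the limit. For dependent treatments Theorem \ref{gen} is exact, but it is practical only for small clusters.

\section*{Appendix}

\subsection*{Derivations for a Finite Confounder}

\begin{lemma}\label{reduce}
Suppose that $\Pr(Z=z\mid U)=\sum_sa_s(U)r_s(z)$, where the sum is finite, the $r_s$ are fixed positive functions and the $a_s$ are measurable and nonnegative. Then there is a variable $S$ with $\Pr(Z=z,S=s)=r_s(z)E\{a_s(U)\}$ such that $U$ is independent of $Z$ given $S$. If Assumption 1 holds for $U$, it holds for $S$.
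\end{lemma}

\begin{proof}
Given all other variables, let $S=s$ with probability $a_s(U)r_s(Z)/\sum_{s'}a_{s'}(U)r_{s'}(Z)$. For an event $\mathcal E$ determined by $U$,
\[
\Pr(\mathcal E,Z=z,S=s)=r_s(z)\,E\{a_s(U)1_{\mathcal E}\}.
\]
Under Assumption 1 the same holds for an event determined by any one $Y(w)$. For fixed $s$ the right side is a function of $z$ times a function of $\mathcal E$, which gives the conditional independence.
\end{proof}

We repeatedly use the randomized rank of $\phi_z(Y)$. For $Y\sim F_z$, let $V=\Pr(X_z>x)+V'\Pr(X_z=x)$, evaluated at $x=\phi_z(Y)$, where $V'$ is an independent uniform variable on $(0,1)$. Then $V$ is uniform and, for each $x$, almost surely
\begin{equation}\label{rank}
\phi_z(Y)>x\quad\Longleftrightarrow\quad V<\Pr(X_z>x).
\end{equation}

\begin{lemma}\label{finite}
Fix a positive joint law for $Z$ and a finite confounder $S$, with $Z\sim p$. Under Assumption 1 for $S$, the identified set of $(\theta_z)_z$ is $\prod_z\cJ(D_z,X_z)$.
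\end{lemma}

\begin{proof}
Fix $z$ and $x$, and let $x_s=\Pr[\phi_z\{Y(z)\}>x\mid S=s]$. Then $\sum_sQ_z(s)x_s=\Pr(X_z>x)$, so
\[
\sum_w\tau(w)\Pr[\phi_z\{Y(z)\}>x\mid Z=w]=\sum_sQ_\tau(s)x_s\le D_z\{\Pr(X_z>x)\}.
\]
Integration over $x$ gives $\theta_z\le\cI(D_z,X_z)$.

For equality, cut $(0,1)$ into consecutive intervals of lengths $Q_z(s)$, in decreasing order of $Q_\tau(s)/Q_z(s)$. Let $F_{z,s}$ be the law of $Y\sim F_z$ given that $V$ lies in the interval for $s$. Then $\sum_sQ_z(s)F_{z,s}=F_z$. By \eqref{rank}, the resulting $x_s$ solve \eqref{np} for every $x$. The same argument for $-\phi_z$ gives the lower endpoint, and mixtures of the two choices of $F_{z,s}$ give the values between. Finally, given $(Z,S)$, draw the $Y(z)$ independently from $F_{z,S}$. This realizes all the chosen values together.
\end{proof}

Values of $S$ with probability zero are discarded when this lemma is applied.

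\subsection*{Derivations for Approach 1}

\begin{proof}[Proof of Theorem \ref{add}]
If $|\gamma|\le\eps$, the function $e^{\gamma z}$ on $\{0,1\}$ is a convex combination of $\Lambda^z$ and $\Lambda^{-z}$. As a function of $z$, $R(s,z)$ is proportional to $\prod_j\Lambda^{(2s_j-1)z_j}$. Multiplying over $j$ in Assumption 3 therefore gives
\[
\Pr(Z=z\mid U)=\sum_sa_s(U)\,\kappa(z)R(s,z),\qquad a_s(U)\ge0.
\]
Hence $p(z)/\kappa(z)=\sum_sR(s,z)E\{a_s(U)\}$. The matrix $R$ is the $n$-fold tensor power of
\[
\frac1{\Lambda+1}\begin{pmatrix}\Lambda&1\\1&\Lambda\end{pmatrix},
\quad\text{whose inverse is}\quad
\frac1{\Lambda-1}\begin{pmatrix}\Lambda&-1\\-1&\Lambda\end{pmatrix}.
\]
Thus $E\{a_s(U)\}=\omega(s)$, which must be nonnegative. Lemma \ref{reduce} replaces $U$ by a confounder with the law \eqref{Qadd}, and Lemma \ref{finite} places $(\theta_z)_z$ in the stated set.

Conversely, if $\omega\ge0$, then $\kappa(z)\omega(s)R(s,z)$ is a joint law with marginal $p$. It satisfies Assumption 3 with $\gamma_j(s)=(2s_j-1)\eps$. Lemma \ref{finite} attains every point of the set.
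\end{proof}

\begin{proof}[Proof of Corollary \ref{bias}]
Let $m_a(U)=E\{Y_j(a)\mid U\}$ and $\overline m_a(s)=E\{m_a(U)\mid S=s\}$. By Lemma \ref{reduce},
\[
E(Y_j\mid A=a)-E\{Y_j(a)\}=\sum_s\overline m_a(s)\{Q_a(s)-Q_p(s)\}.
\]
Subtracting a constant from $\overline m_a$ does not change this sum, so we may assume $|\overline m_a|\le\Delta/2$. This proves the bound. For attainment take $U=S$ and, for $v\in[-1,1]$, let
\[
Y_j(a)=c+v\Delta\,1\{Q_a(S)>Q_p(S)\},\qquad
Y_j(a')=c'-v\Delta\,1\{Q_{a'}(S)>Q_p(S)\}.
\]
Choose $c,c'$ to match the observed means. Then $B$ is $v$ times the bound.
\end{proof}

\subsection*{Derivations for Approach 2}

The density satisfies $\psi(x+1)=\Lambda\psi(x)$ for $x<-1/2$ and $\psi(x+1)=\psi(x)/\Lambda$ otherwise. Hence $\Psi(x+1)\le\Lambda\Psi(x)$, with equality for $x\le-1/2$. Similarly $1-\Psi(x+1)\ge\{1-\Psi(x)\}/\Lambda$, with equality for $x\ge-1/2$. This proves the formula for $H_1$, and $H_k$ is its $k$-fold iterate by definition.

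\begin{proof}[Proof of Theorem \ref{sel}]
Fix $z$ and $x$, and let $t_w=\Pr[\phi_z\{Y(z)\}>x\mid Z=w]$. Applying Assumption 4 to this event and its complement gives $t_{w'}\le H_1(t_w)$ for neighbors. Along a shortest path from $z$,
\begin{equation}\label{path}
t_w\le H_{d(z,w)}(t_z),\qquad t_z=\Pr(X_z>x).
\end{equation}
Averaging over $\tau$ and integrating over $x$ gives the upper bound.

For attainment let $U_z=N_z-d(z,Z)$, where the $N_z\sim\Psi$ are independent of each other and of $Z$. Each $U_z$ satisfies Assumption 2, because a unit shift changes $\psi$ by a factor $\Lambda^{\pm1}$. Draw $Y(z)$ from the conditional law of $Y\sim F_z$ given $V=\Psi(U_z)$. Then Assumption 4 holds. Given $Z=z$, $\Psi(U_z)$ is uniform, so $F_z$ is reproduced. Also
\[
\Pr\{\Psi(U_z)<t\mid Z=w\}=H_{d(z,w)}(t),
\]
so \eqref{rank} gives equality in \eqref{path} for all $w$ and $x$. Using $-\phi_z$ gives the lower endpoint, and mixtures give the values between. These choices can be made separately for each $z$.
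\end{proof}

\subsection*{Derivations for a General Confounder}

\begin{proof}[Proof of Theorem \ref{gen}]
(a) For a fixed $u$, write $\Pr(Z=z\mid U=u)=p(z)\Lambda^{f(z)}$. Assumption 2 says that $|f(z)-f(w)|\le1$ for neighbors. For $v\in[0,1)$ let
\[
h_v(z)=2\Bigl\lfloor\frac{f(z)+|z|}2+v\Bigr\rfloor-|z|.
\]
Changing one entry of $z$ from 0 to 1 increases $\{f(z)+|z|\}/2$ by an amount in $[0,1]$. It therefore changes $h_v$ by $\pm1$, so $h_v-h_v(0)\in\cH$. Moreover, $f(z)-h_v(z)+2v$ is twice the fractional part of $\{f(z)+|z|\}/2+v$. Consequently
\[
\int_0^1\Lambda^{h_v(z)-2v}\,dv=\Lambda^{f(z)}\int_0^1\Lambda^{-2v}\,dv .
\]
This writes $\Lambda^f$ as a nonnegative combination of the functions $\Lambda^h$, $h\in\cH$, with coefficients measurable in $u$. Apply Lemma \ref{reduce} with $r_h(z)=p(z)\Lambda^{h(z)}$. It gives a confounder with $Q_z(h)=\omega(h)\Lambda^{h(z)}$ for some $\omega\in\Omega$. Conversely, every such confounder satisfies Assumption 2. Lemma \ref{finite} gives the stated union.

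The pieces of $D_z^\omega$ have fixed slopes and lengths linear in $\omega$. The endpoints for $\theta$ are thus continuous on the compact convex set $\Omega$, so its identified set is a closed interval. Substituting $y_h=\omega(h)x_h$ in \eqref{np} gives
\[
D_z^\omega(t)=\max\Bigl\{\sum_{h,w}\tau(w)\Lambda^{h(w)}y_h:\ 0\le y_h\le\omega(h),\ \sum_h\Lambda^{h(z)}y_h=t\Bigr\}.
\]
The constraints are jointly linear in $(y,\omega)$, which proves concavity. For finite outcomes, $\cI(D_z^\omega,X_z)$ is a constant plus a finite positive combination of such maxima. This gives the linear program.

(b) The bound holds because the general model is contained in the selection model. To attain it, take $U=U_z$ and $Y(z)$ from the preceding proof, and draw every other $Y(w)$ independently from $F_w$.

(c) If $d(z,z')=n$, then $-U_z-n=-N_z-d(z',Z)$. Since $-N_z\sim\Psi$, this variable can serve as $U_{z'}$. One confounder therefore attains both bounds.

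Now let $0<d(z,z')<n$. Take $X_z$ and $X_{z'}$ binary with mean $t=1/(1+\Lambda)$, and suppose that the bounds add. By (a), some law attains both. Since $\tau$ is positive, equality holds in \eqref{path} for every $w$, for both $z$ and $z'$. Let $x(u)=\Pr[\phi_z\{Y(z)\}=1\mid U=u]$. For each neighbor $w$ of $z$,
\[
\int x\,dQ_w=\Lambda\int x\,dQ_z,\qquad
\int(1-x)\,dQ_w=\Lambda^{-1}\int(1-x)\,dQ_z .
\]
The ratio $dQ_w/dQ_z$ lies in $[\Lambda^{-1},\Lambda]$. It must therefore equal $\Lambda$ where $x>0$ and $\Lambda^{-1}$ where $x<1$. So $Q_w$ is the same for all neighbors $w$ of $z$, and hence so is
\[
\Pr[\phi_{z'}\{Y(z')\}=1\mid Z=w]=H_{d(z',w)}(t).
\]
But $z$ has neighbors at both distances $d(z,z')\pm1$ from $z'$, and $H_k(t)$ is strictly increasing in $k$. This is a contradiction.
\end{proof}

\subsection*{Derivations for Large Clusters}

Write $\KL$ for relative entropy. Define
\[
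e_j(b)=\logit b-\logit p_j,\qquad
\ell_j(b,z_j)=\Bigl(\frac b{p_j}\Bigr)^{z_j}\Bigl(\frac{1-b}{1-p_j}\Bigr)^{1-z_j}.
\]
Then
\begin{equation}\label{logl}
\log\ell_j(b,z_j)=\kl(b,p_j)+e_j(b)(z_j-b),
\end{equation}
and $\int\ell_j(b,z_j)\,d\mu_j(b)=1$ for admissible $\mu$. Since $\eps|b-\alpha|\ge e_j(b)(b-\alpha)$, the integrand in \eqref{K} is at least $-\alpha\log\ell_j(b,1)-(1-\alpha)\log\ell_j(b,0)$. By Jensen's inequality $K_\mu(\alpha)\ge0$, and clearly $K_\mu(\alpha)\le\eps$.

\begin{proof}[Proof of the upper bound in Theorem \ref{large}]
Let $f_u(z)=\log\{\Pr(Z=z\mid U=u)/p(z)\}$. This is $\log(dQ_z/dQ_p)(u)$, and it satisfies $|f_u(z)-f_u(w)|\le\eps\,d(z,w)$. Put
\[
b_j=\Pr(Z_j=1\mid Z_1,\dots,Z_{j-1},U),
\]
and let $\mu_j$ be the law of $b_j$. Its mean is $p_j$. Because $p$ is a product distribution, $\exp\{e_j(b_j)\}$ is the ratio of two averages of $e^{f_U}$ over the later coordinates. The weights in the two averages are the same, and $z_j$ is 1 in one and 0 in the other. Hence $|e_j(b_j)|\le\eps$, and $\mu$ is admissible.

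Given $U$, generate $Z$ in sequence by $Z_j=1(V_j<b_j)$, with independent uniform $V_j$. Let $Z_j'=1(V_j<\alpha)$. Then $Z'\sim P_\alpha$ is independent of $U$, and $E\,d(Z,Z')=\sum_jE|b_j-\alpha|$. The chain rule gives $Ef_U(Z)=\sum_jE\kl(b_j,p_j)$. Therefore
\begin{equation}\label{klbound}
\sum_zP_\alpha(z)\KL(Q_p\|Q_z)=-Ef_U(Z')
\le\eps\,E\,d(Z,Z')-Ef_U(Z)=nK_\mu(\alpha).
\end{equation}
The same $\mu$ serves for every $\alpha$.

Let $m_z(u)=E[\chi_{k,z}\{Y(z)\}\mid U=u]$. For $\beta>0$, the entropy inequality and then Jensen's inequality with Assumption 1 give
\begin{equation}\label{dv}
n\beta\int m_z\,dQ_p\le\KL(Q_p\|Q_z)+\log\int e^{n\beta m_z}\,dQ_z
\le\KL(Q_p\|Q_z)+n\,c_{k,z}(\beta).
\end{equation}
Average over $z\sim P_{\alpha_k}$, apply \eqref{klbound}, minimize over $\beta$ and sum over $k$.
\end{proof}

For sharpness we use the G\"artner--Ellis theorem (Dembo and Zeitouni, 1998, Theorem 2.3.6) in the following form. If $n^{-1}\log Ee^{n\beta X_n}\to C(\beta)$ for all real $\beta$, with $C$ finite and differentiable, then for $y>x$,
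\[
\liminf_n n^{-1}\log\Pr(X_n>x)\ge-\sup_\beta\{\beta y-C(\beta)\}.
\]
Each $\rho_k$ is a finite infimum of increasing affine functions on $[0,\infty)$, so it is concave, nondecreasing and continuous there. Convexity of $C_k$ gives $\rho_k(0)=C_k'(0)$. Since the $\alpha_k$ are distinct, we may shrink the sets $\cT_{k,n}$ to make them disjoint.

\begin{lemma}\label{rare}
Let Assumption 5 hold and let $K>0$. Suppose that there are events $\mathcal E_z$ with
\[
\Pr(\mathcal E_z\mid Z=z)\le e^{-nK},\qquad\sum_zP_{\alpha_k}(z)\Pr(\mathcal E_z)\to1 .
\]
Let $x<\rho_k(K)$. For large $n$ and $z\in\cT_{k,n}$, one can generate $Y(z)$ from the indicator of $\mathcal E_z$ and independent noise, reproducing $F_z$, so that the $k$th term of \eqref{policy} has limit inferior at least $x$.
\end{lemma}

\begin{proof}
Choose $K'\in(0,K)$ with $y=\rho_k(K')>x$. For $\beta>0$, $\beta y-C_k(\beta)\le K'$ by definition. For $\beta\le0$, $\beta y-C_k(\beta)\le\beta\{y-C_k'(0)\}\le0$. The G\"artner--Ellis theorem, applied along any sequence in $\cT_{k,n}$, shows that $F_z(\chi_{k,z}>x)\ge e^{-nK}$ for all $z\in\cT_{k,n}$ once $n$ is large.

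Let $F_z^+$ be $F_z$ conditioned on $\chi_{k,z}>x$, and let $t=\Pr(\mathcal E_z\mid Z=z)$. Then $tF_z^+\le F_z$. Draw $Y(z)$ from $F_z^+$ on $\mathcal E_z$, and from $(F_z-tF_z^+)/(1-t)$ otherwise. This reproduces $F_z$. For an independent $z\sim P_{\alpha_k}$, we have $\chi_{k,z}\{Y(z)\}>x$ with probability tending to one. Boundedness completes the proof.
\end{proof}

The value $\rho_k(0)$ is attained in the limit by drawing $Y(z)$ from $F_z$ independently of everything else. Indeed, the mean is then $c_{k,z}'(0)$, which tends to $C_k'(0)$ by convexity. We use independent draws also for $z$ outside all the $\cT_{k,n}$.

\begin{proof}[Proof of sharpness in Theorem \ref{large}]
Take any admissible $\mu$ for each $n$, and a subsequence along which $K_\mu(\alpha_k)\to K_k$ for all $k$. We show that along it
\begin{equation}\label{goal}
\liminf\theta^+\ge\sum_k\rho_k(K_k).
\end{equation}
This suffices. We may choose $\mu$ within $1/n$ of the supremum in \eqref{K}, and fixing $\beta$ shows that $\limsup\rho_{k,n}\{K_\mu(\alpha_k)\}\le\rho_k(K_k)$.

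\emph{Step 1: moving away from the boundary.} Fix $\eta\in(0,1)$, and replace $\mu_j$ by its image under $b\mapsto b'=\eta p_j+(1-\eta)b$. The mean is unchanged and $\kl(b',p_j)\le\kl(b,p_j)$, so $K_\mu(\alpha)$ falls by at most $\eps\eta$. Also $\ell_j(b',\cdot)=\eta+(1-\eta)\ell_j(b,\cdot)$. The smaller of $\ell_j(b,0)$ and $\ell_j(b,1)$ is at most 1, and the larger is at most $\Lambda$ times the smaller. Hence
\[
|e_j(b')|\le\eps':=\log\{\eta+(1-\eta)\Lambda\}<\eps .
\]
Fix $\delta$ with $0<\delta<\min(\eta,\eps-\eps')$.

\emph{Step 2: the confounder.} Given $Z$, draw $b_j$ independently from $\ell_j(b,Z_j)\,d\mu_j(b)$. Marginally the $b_j$ are independent with laws $\mu_j$. Given $\mathbf b=(b_1,\dots,b_n)$, the $Z_j$ are independent with means $b_j$.

Divide $[-\eps',\eps']$ into finitely many intervals of length at most $\delta$, and divide $[0,1]$ at the points $\alpha_k$. Sort people into groups according to the pair of intervals containing $(e_j(b_j),b_j)$. The number $M$ of groups, counting empty ones, does not depend on $n$. For group $i$, fix a point $\bar e_i$ in its first interval, and let $T_i(z)$ be the sum of $z_j$ over the group. Put $W_i=T_i(Z)+\xi_i$, where the $\xi_i$ are independent noise variables with densities
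\[
g_i(x)\propto\exp\{-(\eps-\delta)|x|+\bar e_ix\}.
\]
These are integrable because $|\bar e_i|<\eps-\delta$. Let $U=(\mathbf b,W)$.

Given $Z=z$, the density of $U$ is $\prod_j\ell_j(b_j,z_j)\prod_ig_i\{W_i-T_i(z)\}$, relative to the product of the $\mu_j$ and Lebesgue measure. Changing $z_j$ for a person in group $i$ changes its logarithm by at most
\[
|e_j(b_j)-\bar e_i|+(\eps-\delta)\le\eps .
\]
Thus Assumption 2 holds.

\emph{Step 3: the likelihood ratio.} Let $\alpha=\alpha_k$, and draw $z\sim P_\alpha$ independently of $(Z,U)$. With $g(\cdot\mid\mathbf b)$ the conditional density of $W$,
\[
\log\frac{dQ_p}{dQ_z}(U)=-\sum_j\log\ell_j(b_j,z_j)-\sum_i\log g_i\{W_i-T_i(z)\}+\log g(W\mid\mathbf b).
\]
By \eqref{logl} and Chebyshev's inequality, the first term is
\[
\sum_j\{e_j(b_j)(b_j-\alpha)-\kl(b_j,p_j)\}+o_P(n).
\]
Similarly, $W_i-T_i(z)$ is the sum of $b_j-\alpha$ over group $i$, plus $o_P(n)$. These summands have a common sign within a group. The second term is therefore at least
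\[
\sum_j\{\eps|b_j-\alpha|-e_j(b_j)(b_j-\alpha)\}-2\delta n+o_P(n).
\]
The third term is at least $-\sqrt n$ with probability tending to one. Indeed, $W\in[-n,2n]^M$ with probability tending to one, and the part of this cube where $g(\cdot\mid\mathbf b)<e^{-\sqrt n}$ has probability at most $(3n)^Me^{-\sqrt n}$. Adding the terms and applying Chebyshev's inequality to the bounded independent summands gives
\[
\frac1n\log\frac{dQ_p}{dQ_z}(U)\ge K_k-(\eps+2)\eta+o_P(1).
\]

\emph{Step 4: the outcomes.} Let $K=K_k-(\eps+3)\eta$. If $K>0$, the events $\mathcal E_z=\{(dQ_p/dQ_z)(U)\ge e^{nK}\}$ satisfy the hypotheses of Lemma \ref{rare}, by Markov's inequality and Step 3. Otherwise use independent draws. The sets $\cT_{k,n}$ are disjoint, so this can be done for all $k$ with the same $U$. The resulting law is in the general model and reproduces the data. Hence
\[
\liminf\theta^+\ge\sum_k\rho_k\bigl[\max\{K_k-(\eps+3)\eta,\,0\}\bigr].
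\]
Letting $\eta\to0$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
In the general model, $K_\mu$ now depends only on the average of the $\mu_j$. The vectors $(K_\mu(\alpha_k))_k$ thus form a compact set that does not depend on $n$. The limit follows from the upper bound and \eqref{goal}. Carath\'eodory's theorem, applied to the mean and the $m$ integrals, gives $m+2$ support points.

In the additive model we may take $U=S$, by the proof of Theorem \ref{add}. Its entries are independent Bernoulli variables. Their means are $\tilde\pi$ under $Q_p$, and $q$ or $1-q$ under $Q_z$ according as $z_j=1$ or $0$. For an independent $z\sim P_{\alpha_k}$, the variable $n^{-1}\log(dQ_p/dQ_z)(S)$ has mean equal to the stated argument of $\rho_k$, and converges to it in probability. Inequality \eqref{dv} gives the upper limit, and Step 4 gives the lower limit.

In the selection model, the law of $Y(z)$ given $Z=w$ is at most $\Lambda^{d(z,w)}F_z$. By convexity, the marginal law of $Y(z)$ has relative entropy at most $\eps\sum_wp(w)d(z,w)$ with respect to $F_z$. This averages to $n\eps d_k$ under $P_{\alpha_k}$, where $d_k=\alpha_k(1-\pi)+(1-\alpha_k)\pi$. The entropy inequality gives the upper limit. For the lower limit, take $0<d'<d_k$ and $\mathcal E_z=\{U_z\le-nd'-1\}$, with $U_z$ as in the proof of Theorem \ref{sel}. Then $\Pr(\mathcal E_z\mid Z=z)\le\Lambda^{-nd'}$, while $d(z,Z)/n\to d_k$ in probability. Apply Lemma \ref{rare} and let $d'\to d_k$.
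\end{proof}

\end{document}
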